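\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{nota}[theo]{Notation}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\DeclareMathOperator{\LF}{LF}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\res}{res}
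\DeclareMathOperator{\ad}{ad}
\newcommand{\ai}{\mathrm{a.i.}}
\newcommand{\mn}{\par\medskip\noindent}

\title{Normal forms and pre-logarithms for Hardy type derivations on generalized series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d$ be a strongly linear Hardy type derivation on a generalized series field $\K=\R((\Gamma))$ of arbitrary rank. Kuhlmann and Matusinski constructed a pre-logarithm compatible with $d$ under two conditions on the supports of the logarithmic derivatives. We prove a normal form theorem: after multiplying $d$ by a monomial, their second condition can always be achieved by a change of variables. The first then becomes the vanishing of a residue. Consequently, $d$ has a compatible pre-logarithm in suitable variables if and only if its logarithmic derivatives have integrals of the right sign. In particular, every generalized series field which is an $H$-field for a strongly linear derivation embeds, preserving infinite sums, in a differential field of exponential-logarithmic series.
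\end{abstract}

Keywords: generalized series, Hardy type derivation, pre-logarithm, normal form, residue.

Classification MSC2020: primary 12J10, 12H05; secondary 12J15, 13N15.

\tableofcontents

\section{Introduction}

Let $\K=\R((\Gamma))$ be a field of generalized series, and $\Phi$ its chain of fundamental monomials. The series fields of asymptotic analysis usually come with a logarithm which sends monomials to purely infinite series, and their derivation is built to respect it \cite{Sch,BM,DHK}. This paper concerns the opposite direction. We are given only a derivation $d$, which commutes with infinite sums and has the asymptotic properties of the derivation of a Hardy field. We ask for a pre-logarithm $l$, in the sense of \cite{Kuh}, such that $l(a)'=a'/a$.

\mn In \cite[Theorem 4.10]{KM11}, Kuhlmann and Matusinski construct such an $l$ for series derivations, under two conditions on the series $\phi'/\phi$, $\phi\in\Phi$. First, none of them contains the exceptional monomial $\hth$ which has no asymptotic integral. Second, each of their monomials has an infinite asymptotic integral. We know of no later weakening of these hypotheses. They are stated there as necessary and sufficient. In fact neither is necessary, and sufficiency requires a sign condition (P), which is automatic in $H$-fields (Example \ref{ex:KM}). Proposition \ref{propo:exact} gives the exact criterion. That criterion still depends on the choice of monomials: multiplying a monomial by a $1$-unit spoils its logarithm but does not change the differential field. We therefore allow \emph{changes of variables}, that is, strongly linear automorphisms of $\K$ which preserve leading terms.

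\mn Our main result, Theorem \ref{theo:main}, has no hypothesis on supports, on the rank or on the group $\Gamma$, and does not assume the strong Leibniz rule. It says that \emph{$d$ has a compatible pre-logarithm after a change of variables if and only if (P) holds and the logarithmic derivatives have residue zero}. These two conditions are already necessary for any order preserving logarithm compatible with $d$. If $\hth\notin\Gamma$, all residues vanish, and both conditions of \cite{KM11} can be achieved by a change of variables alone. In an $H$-field, nonzero residues are removed by adjoining countably many fundamental monomials. Thus every such $(\K,d)$ embeds in a differential field of exponential-logarithmic series (Theorem \ref{theo:EL}).

\mn The main step is Theorem \ref{theo:normal}, a normal form for $d$, which is canonical when $\hth\in\Gamma$. Its proof follows the Poincar\'e--Dulac scheme, run transfinitely. The difficulty is summability, which we control in Section \ref{sect:tame} by a variant of the criterion (H1), (H2) of \cite{KM12}. We also use van der Hoeven's theorem on contracting operators \cite{vdH}, and the correspondence between derivations and automorphisms of Bagayoko, Krapp, Kuhlmann, Panazzolo and Serra \cite{BKKPS}. The closest work on conjugacy is that of Bagayoko \cite{Bag24}, who treats contracting multiples $g\partial$ of one given derivation $\partial$ and relates resonance to asymptotic integration. Here $\partial$ itself has to be normalized. An intermediate property, flatness, is a version of a support condition which is verified for particular derivations, or assumed, in \cite{BaMa,Bag25}. We show that our version can always be achieved.

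\mn Section \ref{sect:ex} contains examples and marks the limits of these results. Schmeling's axiom (T4) cannot be added to the conclusion of the main theorem. Also, there is a Hardy field which embeds in no series field with the same value group and a strongly linear Hardy type derivation.

\section{Preliminaries.}\label{sect:prelim}

We mostly keep the notation of \cite{KM11,KM12}.

\subsection{Monomials and series.}

Fix a nonempty chain $\Phi$. The \textbf{Hahn group} $\HH=\HH(\Phi)$ consists of the formal products $\alpha=\prod_{\phi}\phi^{\alpha_\phi}$ with real exponents and anti-well-ordered support, ordered anti-lexicographically. Fix a group $\Gamma$ with $\Phi\subseteq\Gamma\subseteq\HH$. For $\alpha\neq1$, let $\LF(\alpha)$ be the greatest $\phi$ with $\alpha_\phi\ne0$, and $\LE(\alpha)$ its exponent. The \textbf{leading power} of $\alpha$ is $\LP(\alpha):=\LF(\alpha)^{\LE(\alpha)}\in\HH$. We put $\LF(1)=\LP(1)=1$. The map $\LP$ is weakly increasing, and
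\begin{equation}\label{eq:LP}
\begin{array}{lcl}
\LP(\alpha)\neq\LP(\beta)&\Rightarrow&\LF(\alpha/\beta)=\max\{\LF(\alpha),\LF(\beta)\},\\
\LP(\alpha)=\LP(\beta)\neq1&\Leftrightarrow&\LF(\alpha/\beta)\prec\LF(\alpha).
\end{array}
\end{equation}
For $\psi\in\Phi$, the conditions $\LF(\alpha)\prec\psi$ and $\LF(\alpha)\preceq\psi$ define convex subgroups $\HH_{<\psi}$ and $\HH_{\le\psi}$ of $\HH$. Their intersections with $\Gamma$ are written $\Gamma_{<\psi}$ and $\Gamma_{\le\psi}$.

The ordered field $\K=\R((\Gamma))$ consists of the series $a$ whose support $\Supp a\subseteq\Gamma$ is anti-well-ordered. The relations $\prec,\preceq,\asymp$ compare leading monomials $\LM(a)$, with $0$ below every monomial, and $a\sim b$ means equality of leading terms. For $\gamma\in\HH$, let $\K^{\succ\gamma}$ be the space of series \emph{all} of whose monomials are $\succ\gamma$. We define $\K^{\succeq\gamma}$ and $\K^{\prec\gamma}$ likewise. A family of series is \textbf{summable} if the union of the supports is anti-well-ordered and each monomial lies in only finitely many of them.

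\subsection{Operators and changes of variables.}

An \textbf{operator} is a strongly linear map $\K\to\K$: it is $\R$-linear, preserves summability and commutes with sums. A map $\Gamma\to\K$ extends to an operator if and only if it sends anti-well-ordered sets to summable families \cite[Proposition 3.5]{vdH}. The extension is a derivation, or a ring homomorphism, as soon as the relevant identity holds on monomials. \textit{All derivations of generalized series fields in this paper are assumed to be operators.}

\begin{defi}
An operator $U$ is \textbf{contracting} if $U\alpha\prec\alpha$ for all $\alpha\in\Gamma$. A \textbf{change of variables} is a field automorphism $\sigma$ of $\K$ such that $\sigma-1$ is a contracting operator.
\end{defi}

We shall use the following two known results.

\begin{theo}\label{theo:known}\leavevmode
\begin{enumerate}
\item Let $U_1,\ldots,U_k$ be contracting operators and $(a_i)$ a summable family. Then the family $(Wa_i)_{W,i}$, where $W$ ranges over the words in $U_1,\ldots,U_k$, is summable. Hence every formal power series in $U_1,\ldots,U_k$ defines an operator.
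\item The power series $\exp$ and $\log$ give mutually inverse bijections between contracting derivations and changes of variables.
\end{enumerate}
\end{theo}

For (1), see \cite[Theorem 6.2]{vdH} and \cite[Section 3]{BKKPS}. A short proof for $k=1$ is in \cite[Section 1]{ADH26}; the general case follows by replacing the coefficients of the $U_j\alpha$ by their absolute values and adding. For (2), see \cite[Theorem 3.13]{BKKPS}. By (1), $1+U$ has an inverse operator when $U$ is contracting, and the changes of variables form a group.

\subsection{Derivations and pre-logarithms.}

For a derivation $d$, write $a'=d(a)$ and $a^\dagger=a'/a$. It is a \textbf{series derivation} if $\alpha^\dagger=\sum_\phi\alpha_\phi\phi^\dagger$ for all $\alpha\in\Gamma$.

\begin{defi}[\cite{KM12}]
The derivation $d$ is of \textbf{Hardy type} if:
\begin{description}
\item[(HD1)] its kernel is $\R$;
\item[(HD2)] $a\preceq b\Leftrightarrow a'\preceq b'$, for all nonzero $a,b\not\asymp1$;
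\item[(HD3)] $a^\dagger\preceq b^\dagger\Leftrightarrow\LF(\LM(a))\preceq\LF(\LM(b))$, for all nonzero $a,b\not\asymp1$.
\end{description}
If moreover $\alpha'>0$ for all monomials $\alpha\succ1$, then $(\K,d)$ is an \textbf{$H$-field} \cite{AD}.
\end{defi}

\begin{defi}[\cite{Kuh,KM11}]
A \textbf{pre-logarithmic section} is an embedding of ordered groups $l:\Gamma\to(\K^{\succ1},+)$. It induces the \textbf{pre-logarithm}
\[l(c\alpha(1+\epsilon))=\log c+l(\alpha)+\sum_{n\ge1}(-1)^{n-1}\epsilon^n/n\qquad(c\in\R_{>0},\ \alpha\in\Gamma,\ \epsilon\prec1).\]
It is a \textbf{series morphism} if $l(\alpha)=\sum_\phi\alpha_\phi l(\phi)$ for all $\alpha$. It satisfies \textbf{(GA)} if $l(\alpha)\prec\alpha$ for all $\alpha\succ1$. It is \textbf{compatible} with $d$ if $l(a)'=a^\dagger$ for all $a>0$.
\end{defi}

By strong linearity, compatibility need only be checked on monomials. It is unaffected when $d$ is multiplied by a nonzero series.

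For a change of variables $\sigma$, put $d^\sigma:=\sigma^{-1}d\sigma$, so that $(d^\sigma)^\rho=d^{\sigma\rho}$. We can write $\sigma\alpha=\alpha\exp h(\alpha)$ for a homomorphism $h:\Gamma\to(\K^{\prec1},+)$, and then
\begin{equation}\label{eq:conj}
\sigma\left(\frac{d^\sigma\alpha}{\alpha}\right)=\alpha^\dagger+h(\alpha)'.
\end{equation}

\section{Defining derivations and changes of variables.}\label{sect:tame}

\begin{defi}
Let $h:\Gamma\to(\K,+)$ be a homomorphism. A strictly increasing sequence $(\tau_j)_{j\geq0}$ in $\Gamma$ is \textbf{bad} for $h$ if for each $j\ge1$ there is $\nu_j\in\Gamma$ with
\[\tau_j\in\Supp h(\nu_j)\qquad\mbox{and}\qquad\LF(\nu_j)\preceq\LF(\tau_j/\tau_{j-1}).\]
We call $h$ \textbf{tame} if it has no bad sequence.
\end{defi}

For pairs of monomials, write $(\alpha,\eta)\rhd(\beta,\zeta)$ if $\zeta\prec\eta$ or $\LF(\zeta/\eta)\prec\LF(\beta/\alpha)$. If in addition $\beta\preceq\alpha$, then $\beta\zeta\prec\alpha\eta$. For fixed $\alpha$ and $\beta$, the set of quotients $\zeta/\eta$ for which the relation holds is closed downward and under products.

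\begin{lemma}\label{lem:pairs}
Let $h$ be tame, and let $(\alpha_i,\eta_i)$, $i\in\mathbb N$, be distinct pairs with $\eta_i\in\Supp h(\alpha_i)$. After passing to a subsequence, $(\alpha_i,\eta_i)\rhd(\alpha_j,\eta_j)$ for all $i<j$.
\end{lemma}
\begin{proof}
Otherwise, by Ramsey's theorem, we may assume $\eta_i\preceq\eta_j$ and $\LF(\alpha_j/\alpha_i)\preceq\LF(\eta_j/\eta_i)$ for all $i<j$. Since $\eta_i=\eta_j$ would force $\alpha_i=\alpha_j$, the $\eta_j$ increase strictly. Each support contains finitely many of them, so we may also assume $\eta_j\notin\Supp h(\alpha_{j-1})$. Then $(\eta_j)$ is bad, with $\nu_j=\alpha_j/\alpha_{j-1}$.
\end{proof}

\begin{propo}\label{propo:tame}
Let $h:\Gamma\to\K$ be a homomorphism.
\begin{enumerate}
\item The map $\alpha\mapsto\alpha h(\alpha)$ extends to a derivation if and only if $h$ is tame.
\item If $h$ is tame with values in $\K^{\prec1}$, then $\alpha\mapsto\alpha\exp h(\alpha)$ extends to a change of variables.
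\end{enumerate}
\end{propo}
\begin{proof}
(1) Let $h$ be tame and $S\subseteq\Gamma$ anti-well-ordered. If $(\alpha h(\alpha))_{\alpha\in S}$ is not summable, there are distinct pairs $(\alpha_i,\eta_i)$, with $\alpha_i\in S$ and $\eta_i\in\Supp h(\alpha_i)$, such that $\alpha_i\eta_i$ is weakly increasing. We may take $\alpha_i$ weakly decreasing. This contradicts Lemma \ref{lem:pairs}.

Conversely, let $(\tau_j)$ be bad and put $q_j=\tau_j/\tau_{j-1}$. The monomial $\nu_j$ lies in the convex subgroup of $\Gamma$ generated by $q_j$, and this group is generated by the interval $[q_j^{-1},1]$. Hence $\tau_j\in\Supp h(\mu_j)$ for some $\mu_j$ in that interval. Put $\alpha_0=1$. By additivity we can choose $\alpha_j\in\{\alpha_{j-1},\alpha_{j-1}\mu_j\}$ with $\tau_j\in\Supp h(\alpha_j)$. The sequence $(\alpha_j)$ decreases weakly, and takes each value finitely often because supports are anti-well-ordered. But $\alpha_j\tau_j$ increases weakly. So $(\alpha h(\alpha))$ is not summable on the set of the $\alpha_j$.

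(2) We use the minimal sequence argument of Nash-Williams \cite{NW}. Call \emph{word} of length $k\ge0$ a tuple $u=(\alpha;\eta_1,\ldots,\eta_k)$ with all $\eta_i\in\Supp h(\alpha)$. Define $\rhd$ on words through the pairs $(\alpha,\eta_1\cdots\eta_k)$. We claim that every infinite sequence of distinct words has $u_i\rhd u_j$ for some $i<j$. As in (1), this implies that the map extends to an operator $\sigma$. It is multiplicative and $\sigma-1$ is contracting, so it is a change of variables.

Suppose the claim fails. Choose a counterexample in which each $u_n$ is as short as possible, given $u_0,\ldots,u_{n-1}$. Any two distinct words of length $0$ are related by $\rhd$. So for large $i$, the word $u_i$ consists of a word $v_i$, with first entry $\alpha_i$, followed by a last letter $\zeta_i$. By Lemma \ref{lem:pairs} there is an infinite set of indices $j_0<j_1<\cdots$ on which the pairs $(\alpha_i,\zeta_i)$ are either all equal or all related by $\rhd$ in the order of the indices. We may also assume that the $v_i$ are all equal or all distinct on this set. If they were equal, the pairs would be distinct, giving $u_{j_0}\rhd u_{j_1}$. So they are distinct. Consider
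\[u_0,\ldots,u_{j_0-1},v_{j_0},v_{j_1},\ldots\]
For $i<j_0$, either of $u_i=v_{j_n}$ and $u_i\rhd v_{j_n}$ would give $u_i\rhd u_{j_n}$, since $\zeta_{j_n}\prec1$. For $m<n$, the relation $v_{j_m}\rhd v_{j_n}$ would give $u_{j_m}\rhd u_{j_n}$, by closure under products. So this sequence is again a counterexample, contradicting the choice of $u_{j_0}$.
\end{proof}

\begin{remark}\label{rem:tame}
Tameness is preserved by restricting $h$ to some $\Gamma_{\le\psi}$, and by deleting from all $h(\alpha)$ the monomials outside a fixed set. Also, let $V$ be a real subspace of $\R((\Gamma_{\le\psi}))$. A tame homomorphism $\Gamma_{\le\psi}\to V$ extends to a homomorphism $\Gamma\to V$, because $V$ is divisible. Every such extension is tame: in a bad sequence we would have $\tau_j\in\Gamma_{\le\psi}$ for $j\geq 1$, hence $\nu_j\in\Gamma_{\le\psi}$ for $j\ge2$.
\end{remark}

\begin{lemma}\label{lem:wo}
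Let $h$ be tame and $\gamma\in\HH$. Let $\mathcal E$ be the set of pairs $(\alpha,\xi)\in\Gamma\times\HH$ with $\xi\prec1$ and $\gamma\xi\in\Supp h(\alpha)$.
\begin{enumerate}
\item The set $\{\LP(\xi):(\alpha,\xi)\in\mathcal E,\ \LF(\alpha)\preceq\LF(\xi)\}$ is anti-well-ordered.
\item There is $\phi\in\Phi$ such that no pair of $\mathcal E$ has both entries in $\HH_{<\phi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (1) fails, take such pairs $(\alpha_j,\xi_j)$ with $\LP(\xi_j)$ strictly increasing. If (2) fails, choose successively $(\alpha_j,\xi_j)\in\mathcal E$ with both entries in $\HH_{<\LF(\xi_{j-1})}$. In both cases $\xi_j$ increases strictly, and $\LF(\alpha_j)\preceq\LF(\xi_j/\xi_{j-1})$ by (\ref{eq:LP}). So $(\gamma\xi_j)$ is bad.
\end{proof}

\section{Pre-logarithms in the given variables.}\label{sect:given}

\subsection{Integrals and residues.}

The next two lemmas are essentially in \cite{Ros,KM12,KM11}. We prove them because we do not assume the strong Leibniz rule, and because we need $\hth$ even when it lies outside $\Gamma$.

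\begin{lemma}\label{lem:hardy}
A derivation $d$ is of Hardy type if and only if there are monomials $\theta^{(\phi)}$, $\phi\in\Phi$, such that $\alpha^\dagger\asymp\theta^{(\LF(\alpha))}$ for all $\alpha\in\Gamma\setminus\{1\}$, and:
\begin{description}
\item[(H3')] for $\phi\prec\psi$, we have $\theta^{(\phi)}\prec\theta^{(\psi)}$ and $\LF(\theta^{(\psi)}/\theta^{(\phi)})\prec\psi$.
\end{description}
\end{lemma}
\begin{proof}
For $d$ of Hardy type, only the last inequality is not immediate. If $q=\theta^{(\psi)}/\theta^{(\phi)}$ had $\LF(q)\succeq\psi$, then $\alpha=\phi/q\prec1$ would satisfy $\alpha'\succeq\alpha\theta^{(\psi)}\asymp\phi'$, against (HD2). Conversely, (H3') makes $\alpha\mapsto\alpha\theta^{(\LF(\alpha))}$ strictly increasing on $\Gamma\setminus\{1\}$. So for $a\notin\R$ we have $a'\asymp\alpha'$, where $\alpha$ is the greatest monomial of $a$ other than $1$. The three axioms follow.
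\end{proof}

\textit{From now on, $d$ is a Hardy type derivation on $\K$.}

\begin{lemma}\label{lem:theta}
There is a unique $\hth\in\HH$ with $\LF(\theta^{(\phi)}/\hth)\prec\phi$ for all $\phi\in\Phi$. It satisfies $\hth\preceq\theta^{(\phi)}$ for all $\phi$. The map $\alpha\mapsto\LM(\alpha')$ is an increasing bijection from $\Gamma\setminus\{1\}$ onto $\Gamma\setminus\{\hth\}$, and
\begin{equation}\label{eq:der}
\LP\bigl(\LM(\alpha')/\hth\bigr)=\LP(\alpha).
\end{equation}
\end{lemma}
\begin{proof}
The exponent of $\phi$ in $\hth$ has to be its exponent in $\theta^{(\phi)}$. With this definition, (H3') shows that $\hth$ and $\theta^{(\phi)}$ have the same exponents at all $\psi\succeq\phi$. In particular the support of $\hth$ contains no infinite increasing sequence, and (\ref{eq:der}) holds. Given $\tau\in\Gamma\setminus\{\hth\}$, put $\psi=\LF(\tau/\hth)$ and $\alpha=\tau/\theta^{(\psi)}$. Then $\LP(\alpha)=\LP(\tau/\hth)$, so $\alpha'\asymp\tau$. If $\tau=\theta^{(\phi)}$, then $\psi\prec\phi$, so $\alpha\succ1$ and $\tau\succ\hth$.
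\end{proof}

The monomial called $\hth$ in \cite{KM11} exists exactly when ours belongs to $\Gamma$, and then they agree. For nonzero $a\not\asymp\hth$, let $\ai(a)$ be the unique term $c\alpha$ with $(c\alpha)'\sim a$. Define operators $I$ and $T$ by
\[I\tau=\ai(\tau),\quad T\tau=(I\tau)'\quad(\tau\in\Gamma\setminus\{\hth\}),\qquad I\hth=0,\quad T\hth=\hth\quad(\mbox{if }\hth\in\Gamma).\]
By Lemma \ref{lem:theta}, $I$ maps $\K^{\succ\hth}$ bijectively onto $\K^{\succ1}$, and $\K^{\prec\hth}$ bijectively onto $\K^{\prec1}$. As $T-1$ is contracting, $T$ has the inverse $\sum_n(1-T)^n$.

\begin{defi}
Put $\int a:=IT^{-1}a$. The \textbf{residue} $\res(a)$ is the coefficient of $\hth$ in $T^{-1}a$. It is $0$ if $\hth\notin\Gamma$.
\end{defi}

Then $a=(\int a)'+\res(a)\hth$. No derivative has leading monomial $\hth$. So $a$ has an integral in $\K$ if and only if $\res(a)=0$, and then $\int a$ is its only integral without constant term.

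\subsection{An exact criterion.}

We consider the following conditions on $d$:
\begin{description}
\item[(P)] $\ai(\alpha^\dagger)>0$ for every monomial $\alpha\succ1$ with $\alpha^\dagger\not\asymp\hth$;
\item[(KM)] $\alpha^\dagger\in\K^{\succ\hth}$ for every $\alpha\in\Gamma$.
\end{description}
For a series derivation, both need only be checked for $\alpha\in\Phi$. By (\ref{eq:der}), (KM) is then the conjunction of the two conditions of \cite[Theorem 4.10]{KM11}. Condition (P) holds in every $H$-field, since $\ai(\alpha^\dagger)$ is infinite and has positive derivative.

\begin{remark}\label{rem:inv}
Let $\sigma$ be a change of variables. By (HD2), $d^\sigma a\sim a'$ for nonzero $a\not\asymp1$. So $d^\sigma$ is of Hardy type, with the same $\theta^{(\phi)}$ and $\hth$. Multiplying $d$ by $u\in\K^*$ multiplies these monomials by $\LM(u)$. Neither operation changes $\ai(\alpha^\dagger)$, so both preserve (P).
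\end{remark}

\begin{propo}\label{propo:exact}
There is a pre-logarithm compatible with $d$ if and only if (P) holds and $T^{-1}(\alpha^\dagger)\in\K^{\succ\hth}$ for all $\alpha\in\Gamma$. It is then unique, it is given by $l(\alpha)=\int\alpha^\dagger$, and it satisfies (GA). If $d$ is a series derivation, $l$ is a series morphism.
\end{propo}
\begin{proof}
A compatible section must be the homomorphism $l(\alpha)=\int\alpha^\dagger$. The condition on $T^{-1}(\alpha^\dagger)$ says precisely that $\res(\alpha^\dagger)=0$ and $\int\alpha^\dagger\in\K^{\succ1}$. When it holds, $l(\alpha)\sim\ai(\alpha^\dagger)$ for $\alpha\neq1$, so $l$ is strictly increasing if and only if (P) holds. If $\LF(\alpha)=\phi$, then (\ref{eq:der}) gives $\LF(\LM(l(\alpha)))=\LF(\theta^{(\phi)}/\hth)\prec\phi$, whence (GA). The last assertion holds because $\int$ is an operator.
\end{proof}

\begin{defi}
A \textbf{small term} of $d$ is a pair $(\alpha,\xi)\in\Gamma\times\HH$ with $\xi\prec1$ and $\hth\xi\in\Supp\alpha^\dagger$. It is \textbf{steep} if $\LF(\alpha)\preceq\LF(\xi)$. We call $d$ \textbf{flat} if it has no steep term, and \textbf{normal} if it has no small term, that is, if $\alpha^\dagger\in\K^{\succeq\hth}$ for all $\alpha\in\Gamma$.
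\end{defi}

Thus (KM) implies normality, which implies flatness. Multiplying $d$ by a monomial does not change its small terms.

\begin{lemma}\label{lem:flat}
Let $d$ be flat.
\begin{enumerate}
\item Every monomial $\tau$ of $\alpha'$, for $\alpha\in\Gamma$, satisfies $\LP(\tau/\hth)=\LP(\alpha)$. Every monomial $\eta$ of $\int\tau$, for $\tau\in\Gamma$, satisfies $\LP(\eta)=\LP(\tau/\hth)$.
\item The residue of $a$ is the coefficient of $\hth$ in $a$.
\item There is a pre-logarithm compatible with $d$ if and only if (P) and (KM) hold.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\hth\xi\in\Supp\alpha^\dagger$, then $\LF(\xi)\prec\LF(\alpha)$. For $\xi\prec1$ this is flatness. Otherwise it follows from $1\preceq\xi\preceq\theta^{(\LF(\alpha))}/\hth$. This gives the first assertion. Hence $T$, and therefore $T^{-1}$, sends each monomial $\tau$ to a series of monomials $\tilde\tau$ with $\LP(\tilde\tau/\hth)=\LP(\tau/\hth)$. The rest follows from (\ref{eq:der}) and Proposition \ref{propo:exact}.
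\end{proof}

\section{Normal forms of Hardy type derivations.}\label{sect:normal}

\begin{theo}\label{theo:normal}
Let $d$ be a strongly linear Hardy type derivation on $\K$.
\begin{enumerate}
\item There are $\mu\in\Gamma$ and a change of variables $\sigma$ such that $(\mu d)^\sigma$ is normal. If $\hth\in\Gamma$, one can take $\mu=1/\hth$, and $\sigma$ is then unique.
\item One can take $\mu=1$ if and only if $\hth=1$ or $\res(1)=0$. In particular this is possible whenever $\hth\notin\Gamma$.
\item If $d$ is a series derivation and $(\mu d)^\sigma$ is normal, then $(\mu d)^\sigma$ is a series derivation, and $\sigma$ respects infinite products: $\log(\sigma\alpha/\alpha)=\sum_\phi\alpha_\phi\log(\sigma\phi/\phi)$.
\end{enumerate}
\end{theo}

We deduce the theorem from a relative version. Let $\Delta$ be a convex subgroup of $\HH$. It is \textbf{admissible} for $d$ if $\hth\in\Delta$ and no small term of $d$ has both entries in $\Delta$. A change of variables $\sigma$ is \textbf{trivial on $\Delta$} if $\sigma\alpha-\alpha\prec\Delta$ for all $\alpha\in\Gamma\cap\Delta$. This means that $\sigma$ induces the identity on the residue field of the valuation coarsened by $\Gamma\cap\Delta$, so these $\sigma$ form a group.

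\begin{propo}\label{propo:relative}
If $\Delta$ is admissible for $d$, there is exactly one change of variables $\sigma$, trivial on $\Delta$, such that $d^\sigma$ is normal.
\end{propo}

\subsection{The homological equation.}

\begin{nota}
Given $\psi\in\Phi$, let $F=\R((\Gamma_{\le\psi}))$. For $s\in\R$, let $F_s$ be the space of series in $F$ all of whose monomials have exponent $s$ at $\psi$. Thus $F_0=\R((\Gamma_{<\psi}))$ is a field. An operator on $F$ has \textbf{degree} $t$ if it maps each $F_s$ into $F_{s+t}$.
\end{nota}

\begin{lemma}\label{lem:homol}
Let $D$ be a Hardy type derivation of $F$ of degree $0$, and let $r>0$. Then $X\mapsto[D,X]$ is a bijection of the space of derivations of $F$ of degree $-r$.
\end{lemma}
\begin{proof}
We may assume $F_{-r}\neq0$. Put $b=D\psi/\psi\in F_0$ and $A=b^{-1}D$, so that $A\psi=\psi$. By (HD3), $A\alpha/\alpha\preceq1$, and its constant term $e(\alpha)$ defines a homomorphism $\Gamma_{\le\psi}\to\R$ with kernel $\Gamma_{<\psi}$. So $e$ takes a single value $c\neq0$ on the monomials of $F_{-r}$. Write $A=E+B$, where $E\alpha=e(\alpha)\alpha$. Then $B$ is a contracting derivation of degree $0$. On $F_{-r}$ we have $D=b(c+B)$, so $D$ maps $F_{-r}$ bijectively onto itself.

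Let $Y$ be a derivation of degree $-r$. Then $[A,Y]=cY+[B,Y]$. For every summable family $(a_i)$, the family $(B^pYB^qa_i)_{p,q,i}$ is summable, by two applications of Theorem \ref{theo:known}(1). Hence
\[\sum_{n\geq0}(-1)^nc^{-n-1}(\ad B)^nY\]
is a well defined derivation of degree $-r$. By telescoping, this formula gives a two-sided inverse of $Y\mapsto[A,Y]$.

For $f\in F_{-r}$ we compute
\begin{equation}\label{eq:bracket}
[D,Y+fD]=b\,[A,Y]+\bigl(Df-Y(b)/b\bigr)D.
\end{equation}
Given $Z$ of degree $-r$, solve $[A,Y]=b^{-1}Z$ and then $Df=Y(b)/b$. This proves surjectivity. Now suppose $[D,X]=0$. Write $X=Y+fD$ with $f=X\psi/D\psi$, so that $Y\psi=0$ and $[A,Y]\psi=0$. Evaluating (\ref{eq:bracket}) at $\psi$ gives $Df=Y(b)/b$. Therefore $[A,Y]=0$, so $Y=0$, and then $f=0$.
\end{proof}

\subsection{Reduction to flat derivations.}

\textit{In this subsection and the next, $\Delta$ is admissible for $d$.} Let $w=\psi^{-r}$, with $\psi\in\Phi\setminus\Delta$ and $r>0$. Since $\hth\in\Delta\subseteq\HH_{<\psi}$, we have
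\begin{equation}\label{eq:above}
\theta^{(\phi)}\in\Gamma_{<\psi}\ \mbox{ for }\phi\preceq\psi,\qquad\LP(\hth\xi)=\LP(\xi)\ \mbox{ for }\xi\notin\Delta.
\end{equation}
Let $\fa_w$, respectively $\fb_w$, be the space of series all of whose monomials $\tau$ satisfy $\LP(\tau)\preceq w$, respectively $\LP(\tau)\prec w$. Both are stable under multiplication by $F_0$ and by series $\preceq1$, under contracting operators and changes of variables, and, by (\ref{eq:der}), under $d$. Moreover
\[\fa_w=F_{-r}\oplus\fb_w\subseteq\K^{\prec\hth},\qquad\fa_w\fa_w\subseteq\fb_w.\]
Let $\J_w$ be the set of operators $U$ with $U\alpha\in\alpha\fa_w$ for all $\alpha\in\Gamma$; equivalently, $Ua\in a\fa_w$ for all $a\in\K$. It is a two-sided ideal in the ring of operators $V$ such that $Va\preceq a$ for all $a$. The series $\exp$ and $\log$ therefore preserve congruences modulo $\J_w$.

\begin{lemma}\label{lem:stable}
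Let $\sigma\equiv1$ modulo $\J_w$ be a change of variables. Then $\sigma$ is trivial on $\Delta$, the group $\Delta$ is admissible for $d^\sigma$, and $d$ and $d^\sigma$ have the same steep terms $(\alpha,\xi)$ with $\LP(\xi)\succ w$.
\end{lemma}
\begin{proof}
The first assertion is clear. Let $\alpha\in\Gamma_{\le\psi}$. In (\ref{eq:conj}), $h(\alpha)$ and $h(\alpha)'$ belong to $\fa_w$. Also $\sigma^{-1}(\alpha^\dagger)-\alpha^\dagger\in\alpha^\dagger\fa_w\subseteq\fa_w$, by (\ref{eq:above}). So $d^\sigma\alpha/\alpha\equiv\alpha^\dagger$ modulo $\fa_w$. Hence $d$ and $d^\sigma$ have the same small terms with $\alpha\in\Gamma_{\le\psi}$ and $\LP(\xi)\succ w$. These include all the terms in question.
\end{proof}

The map $\alpha\mapsto\alpha^\dagger$ is tame by Proposition \ref{propo:tame}. So if $d$ is not flat, Lemma \ref{lem:wo}(1) provides a greatest value $w(d)$ of $\LP(\xi)$ over the steep terms. By admissibility, $w(d)\notin\Delta$.

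\begin{lemma}\label{lem:step}
Suppose $d$ is not flat, and let $w=w(d)$. There is a change of variables $\sigma\equiv1$ modulo $\J_w$ such that every steep term $(\alpha,\xi)$ of $d^\sigma$ has $\LP(\xi)\prec w$.
\end{lemma}
\begin{proof}
Write $w=\psi^{-r}$, and let $\alpha\in\Gamma_{\le\psi}$. By (\ref{eq:above}), a monomial of $\alpha^\dagger$ outside $\Gamma_{<\psi}$ is infinitesimal and gives a steep term, so it lies in $\fa_w$. Thus
\[\alpha^\dagger\equiv a_0(\alpha)+a_1(\alpha)\pmod{\fb_w},\qquad a_0(\alpha)\in F_0,\quad a_1(\alpha)\in F_{-r}.\]
By Remark \ref{rem:tame}, $D\alpha=\alpha a_0(\alpha)$ and $N\alpha=\alpha a_1(\alpha)$ define derivations of $F$, of degrees $0$ and $-r$. By (\ref{eq:above}) and Lemma \ref{lem:hardy}, $D$ is of Hardy type. Lemma \ref{lem:homol} gives a derivation $X$ of degree $-r$ with $[D,X]=-N$. Writing $X\alpha=\alpha x(\alpha)$, this equation reads
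\[a_1(\alpha)+D(x(\alpha))=X(a_0(\alpha)).\]
Extend $x$ to a tame homomorphism $\Gamma\to F_{-r}$ by Remark \ref{rem:tame}. By Proposition \ref{propo:tame}(2), $\sigma\alpha=\alpha\exp x(\alpha)$ defines a change of variables, and $\sigma\equiv1$ modulo $\J_w$. For $\alpha\in\Gamma_{\le\psi}$ we have, modulo $\fb_w$,
\[\alpha^\dagger+x(\alpha)'\equiv a_0(\alpha)+a_1(\alpha)+D(x(\alpha))=a_0(\alpha)+X(a_0(\alpha))\equiv\sigma(a_0(\alpha)).\]
By (\ref{eq:conj}), $d^\sigma\alpha/\alpha\equiv a_0(\alpha)$. So no steep term of $d^\sigma$ has $\LP(\xi)=w$. By Lemma \ref{lem:stable}, none has $\LP(\xi)\succ w$.
\end{proof}

\begin{lemma}\label{lem:flatten}
There is a change of variables $\sigma$, trivial on $\Delta$, such that $d^\sigma$ is flat and $\Delta$ is admissible for $d^\sigma$.
\end{lemma}
\begin{proof}
We construct changes of variables $\sigma_\kappa$, indexed by ordinals, starting from $\sigma_0=1$. We stop if $d_\kappa:=d^{\sigma_\kappa}$ is flat, and otherwise put $w_\kappa=w(d_\kappa)$. We require, for all $\iota<\kappa$:
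\begin{description}
\item[a)] $\sigma_\kappa\equiv\sigma_\iota$ modulo $\J_{w_\iota}$;
\item[b)] every steep term $(\alpha,\xi)$ of $d_\kappa$ has $\LP(\xi)\prec w_\iota$.
\end{description}
By a) for $\iota=0$ and Lemma \ref{lem:stable}, each $\sigma_\kappa$ is trivial on $\Delta$, and $\Delta$ is admissible for $d_\kappa$. By b), the $w_\kappa$ decrease strictly in the set $\HH$, so the construction must stop. At a successor stage, take $\sigma_{\kappa+1}=\sigma_\kappa\rho$, where $\rho$ is given by Lemma \ref{lem:step} for $d_\kappa$.

Let $\lambda$ be a limit ordinal. For $\kappa<\lambda$, Theorem \ref{theo:known}(2) shows that $X_\kappa=\log\sigma_\kappa$ is a contracting derivation. So $x_\kappa(\alpha)=X_\kappa\alpha/\alpha$ is tame. By a), $x_\kappa(\alpha)\equiv x_\iota(\alpha)$ modulo $\fa_{w_\iota}$ for $\iota<\kappa$. Put $S_\kappa=\{\tau\in\Gamma:\LP(\tau)\succ w_\kappa\}$. We can then define a formal sum $x(\alpha)$, supported in $\bigcup_{\kappa<\lambda}S_\kappa$, which agrees with $x_\kappa(\alpha)$ on each $S_\kappa$.

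The $S_\kappa$ are final segments of $\Gamma$. So an increasing sequence in their union lies in a single $S_\kappa$, where $x$ agrees with $x_\kappa$. It follows that each $x(\alpha)$ has anti-well-ordered support, and that $x:\Gamma\to\K^{\prec1}$ is a tame homomorphism. Let $X$ be the corresponding derivation, and put $\sigma_\lambda=\exp X$. Since $X\equiv X_\kappa$ modulo $\J_{w_\kappa}$, a) holds. Now apply Lemma \ref{lem:stable} to $d_{\kappa+1}$ and $\sigma_{\kappa+1}^{-1}\sigma_\lambda$. It shows that the steep terms of $d_\lambda$ have $\LP(\xi)\preceq w_{\kappa+1}\prec w_\kappa$, which is b).
\end{proof}

\subsection{From flat to normal derivations.}

Say that an operator $U$ \textbf{preserves leading powers} if, for each monomial $\alpha$, all monomials of $U\alpha$ have leading power $\LP(\alpha)$. This property passes to power series in $U$.

\begin{remark}\label{rem:preserve}
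Let $\rho$ be a change of variables which preserves leading powers and fixes $\Gamma\cap\Delta$ pointwise. Then $\rho^{-1}$ has the same properties, and both map $\K^{\succeq\hth}$ into itself. Indeed, a monomial $\tau\succeq\hth$ either lies in $\Delta$ or is $\succ\Delta$. In the second case, so is every monomial with the same leading power.
\end{remark}

\begin{proof}[Proof of Proposition \ref{propo:relative}]
\emph{Existence.} By Lemma \ref{lem:flatten} we may assume $d$ flat. Write $\alpha^\dagger=p(\alpha)+s(\alpha)$, with $p(\alpha)\in\K^{\succeq\hth}$ and $s(\alpha)\in\K^{\prec\hth}$. Put $h(\alpha)=-\int s(\alpha)$. Then $h:\Gamma\to\K^{\prec1}$ is a homomorphism with $h(\alpha)'=-s(\alpha)$. By Lemma \ref{lem:flat}(1), for each $\eta\in\Supp h(\alpha)$ there is a small term $(\alpha,\xi)$ with $\LP(\xi)=\LP(\eta)$. By flatness, $\LF(\eta)\prec\LF(\alpha)$. By admissibility, $h$ therefore vanishes on $\Gamma\cap\Delta$.

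We show that $h$ is tame. Let $(\eta_j)$ be bad for $h$, with witnesses $\nu_j$. Then $\LF(\eta_j)\prec\LF(\nu_j)\preceq\LF(\eta_j/\eta_{j-1})$, so the $\LP(\eta_j)$ increase strictly, by (\ref{eq:LP}). For $j\ge1$, choose a small term $(\nu_j,\xi_j)$ with $\LP(\xi_j)=\LP(\eta_j)$. The $\xi_j$ increase strictly, and $\LF(\xi_j/\xi_{j-1})=\LF(\eta_j/\eta_{j-1})$. So $(\hth\xi_j)_{j\geq1}$ is bad for $\alpha\mapsto\alpha^\dagger$, a contradiction.

Thus $\rho\alpha=\alpha\exp h(\alpha)$ defines a change of variables, to which Remark \ref{rem:preserve} applies. By (\ref{eq:conj}), $d^\rho\alpha/\alpha=\rho^{-1}(p(\alpha))\in\K^{\succeq\hth}$.

\mn\emph{Uniqueness.} It suffices to show that $\sigma=1$ if $\sigma$ is trivial on $\Delta$ and both $d$ and $d^\sigma$ are normal. Write
\[\sigma=\exp X,\quad X\alpha=\alpha x(\alpha),\quad\sigma\alpha=\alpha\exp h(\alpha),\quad g(\alpha)=d^\sigma\alpha/\alpha.\]
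The series $x(\alpha)$, $h(\alpha)$ and $\sigma\alpha/\alpha-1$ all vanish or have the same leading term. In particular $x(\alpha)\prec\Delta$ for $\alpha\in\Gamma\cap\Delta$. By (\ref{eq:conj}),
\begin{equation}\label{eq:unique}
\sigma(g(\alpha))-\alpha^\dagger=h(\alpha)'\in\K^{\prec\hth}.
\end{equation}

Suppose first that $\LF(\eta)\prec\LF(\alpha)$ whenever $\eta\in\Supp x(\alpha)$. Then $X$ preserves leading powers and vanishes on $\Gamma\cap\Delta$, so Remark \ref{rem:preserve} applies to $\sigma$. The left side of (\ref{eq:unique}) then lies in $\K^{\succeq\hth}$. Hence $h(\alpha)'=0$ and $\sigma=1$.

Otherwise, by Lemma \ref{lem:wo}(1), there is a greatest value $w=\psi^{-r}$ of $\LP(\eta)$ over the pairs with $\eta\in\Supp x(\alpha)$ and $\LF(\alpha)\preceq\LF(\eta)$. We have $\psi\notin\Delta$, since $\sigma$ is trivial on $\Delta$. Let $\alpha$ range over $\Gamma_{\le\psi}$. Modulo $\fb_w$, write $x(\alpha)\equiv x_0(\alpha)+x_1(\alpha)$, with $x_0(\alpha)\in F_0$ and $x_1(\alpha)\in F_{-r}$. Let $X_0$ and $X_1\neq0$ be the corresponding derivations of $F$.

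By the maximality of $w$, $X_0$ preserves leading powers. It also vanishes on $\Gamma\cap\Delta$, so Remark \ref{rem:preserve} applies to $\exp X_0$ on $F$. For $b\in F_0$ we have $\sigma b\equiv(\exp X_0)b$ modulo $\fa_w$. By normality and (\ref{eq:above}), $g(\alpha)$ and $\alpha^\dagger$ lie in $F_0\cap\K^{\succeq\hth}$. So the left side of (\ref{eq:unique}) lies in $\K^{\succeq\hth}+\fa_w$, which forces $h(\alpha)'\in\fa_w$. By (\ref{eq:der}), $h(\alpha)\in\fa_w$. Hence $x_0=0$.

Now $X\fa_w\subseteq\fb_w$. So, modulo $\fb_w$, we have $h(\alpha)\equiv x_1(\alpha)$ and $\sigma b\equiv b+X_1b$ for $b\in F_0$. Also $d$ restricts to a derivation of $F$ of degree $0$. The components of (\ref{eq:unique}) in $F_0$ and $F_{-r}$ give $g(\alpha)=\alpha^\dagger$ and $X_1(\alpha^\dagger)=x_1(\alpha)'$. Thus $[d,X_1]=0$ on $F$, contradicting Lemma \ref{lem:homol}.
\end{proof}

\subsection{Proof of the normal form theorem.}

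\begin{proof}[Proof of Theorem \ref{theo:normal}]
(1) By Lemma \ref{lem:wo}(2), there is $\phi$ such that no small term of $d$ has both entries in $\HH_{<\phi}$. Then $\HH_{<\phi}$ is admissible for $d/\theta^{(\phi)}$. If $\hth\in\Gamma$, then $\{1\}$ is admissible for $d/\hth$, and every change of variables is trivial on $\{1\}$. In both cases Proposition \ref{propo:relative} applies.

\mn(2) Having an integral of $1$ is invariant under changes of variables. By Lemma \ref{lem:flat}(2), it holds for normal derivations with $\hth\neq1$. This proves necessity. The case $\hth=1$ is covered by (1).

So let $\hth\neq1$ and $\res(1)=0$. For $\mu$ and $\sigma$ as in (1), we have $d^\sigma=(\mu/\sigma^{-1}\mu)\cdot\mu^{-1}(\mu d)^\sigma$. We may therefore assume $d=u\partial$, with $\partial$ normal and $u\sim1$. We deal with $u$ by a Taylor substitution, as in the one-variable theory (cf.\ \cite{Bag24}).

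Put $\psi=\LF(\hth)$, $\Delta=\HH_{\le\psi}$ and $\fp=\{a\in\K:a\prec\Delta\}$. By Lemma \ref{lem:flat}, $\partial$ preserves $F$ and $\fp$, and there is $t\in F$ with $\partial t=1$ and $\LF(\LM(t))=\psi$. The integral $y=\int1$ for $d$ satisfies $y\sim t$. Write $y\equiv t+\delta$ modulo $\fp$, with $\delta\in F$ and $\delta\prec t$, and put $\epsilon=\partial\delta\prec1$. From $u\,\partial y=1$ we get $u(1+\epsilon)\equiv1$ modulo $\fp$.

For $\alpha\in\Gamma_{\le\psi}$ we have $\partial\alpha/\alpha\preceq\partial t/t=1/t$. So $U=\delta\partial$ is contracting on $F$. By induction,
\[\delta^n\partial^n=(U-(n-1)\epsilon)\cdots(U-\epsilon)U.\]
Apply Theorem \ref{theo:known}(1) to $U$ and to multiplication by $\epsilon$. It shows that $\rho=\sum_n\delta^n\partial^n/n!$ is an operator on $F$, with $\rho-1$ contracting. By the Leibniz rule, $\rho$ is multiplicative and $\partial\rho=(1+\epsilon)\rho\partial$. Extend the derivation $\log\rho$ to a contracting derivation of $\K$ by Remark \ref{rem:tame}. Its exponential extends $\rho$ to a change of variables of $\K$. For $\alpha\in\Gamma_{\le\psi}$ we get
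\[d^\rho\alpha=\rho^{-1}\bigl(u(1+\epsilon)\bigr)\,\partial\alpha\equiv\partial\alpha\pmod{\fp}.\]
As $\partial$ is normal, $\Delta$ is admissible for $d^\rho$, and Proposition \ref{propo:relative} applies.

\mn(3) Since $\mu d$ is a series derivation, we may assume $\mu=1$. Let $M$ be the operator equal to $\sigma$ on $\K^{\succeq\hth}$ and to $T$ on $\K^{\prec\hth}$. Then $M-1$ is contracting, so $M^{-1}$ is an operator. Put $g(\alpha)=d^\sigma\alpha/\alpha\in\K^{\succeq\hth}$, and write $\log(\sigma\alpha/\alpha)=Ik(\alpha)$ with $k(\alpha)\in\K^{\prec\hth}$. Equation (\ref{eq:conj}) becomes $g(\alpha)-k(\alpha)=M^{-1}(\alpha^\dagger)$. So $g(\alpha)$ and $Ik(\alpha)$ are the images of $\alpha^\dagger$ under two fixed operators. Apply these operators to $\alpha^\dagger=\sum_\phi\alpha_\phi\phi^\dagger$.
\end{proof}

\section{Pre-logarithms after a change of variables.}\label{sect:main}

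\subsection{The main theorem.}

\begin{theo}\label{theo:main}
Let $d$ be a strongly linear Hardy type derivation on $\K$. The following are equivalent:
\begin{description}
\item[(a)] for some change of variables $\sigma$, there is a pre-logarithm $l$ compatible with $d^\sigma$;
\item[(b)] there is an embedding of ordered groups $L:(\K_{>0},\cdot)\to(\K,+)$ with $L(a)'=a^\dagger$ for all $a>0$;
\item[(c)] (P) holds, and $\res(\alpha^\dagger)=0$ for all $\alpha\in\Gamma$;
\item[(d)] (P) holds, and $(\mu d)^\sigma$ satisfies (KM) for some $\mu\in\Gamma$ and some change of variables $\sigma$.
\end{description}
In (a), $l$ is determined by $\sigma$ and satisfies (GA). If $d$ is a series derivation, then (c) need only be checked on $\Phi$, and $\sigma$ can be chosen so that $d^\sigma$ is a series derivation and $l$ a series morphism.
\end{theo}
\begin{proof}
(a)$\Rightarrow$(b). Take $L=\sigma l\sigma^{-1}$.

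(b)$\Rightarrow$(c). Each $\alpha^\dagger$ is a derivative, so its residue is $0$. Let $\alpha\succ1$. Series $\preceq1$ have derivative $\prec\hth\preceq\alpha^\dagger$, so $L(\alpha)\succ1$. Hence $\ai(\alpha^\dagger)\sim L(\alpha)>0$.

(c)$\Rightarrow$(d). For $a=c\alpha(1+\epsilon)$, the series $a^\dagger=\alpha^\dagger+(\log(1+\epsilon))'$ is a derivative. The property that all logarithmic derivatives are derivatives passes from $d$ to the normal derivation $(\mu d)^\sigma$ of Theorem \ref{theo:normal}(1). By Lemma \ref{lem:flat}(2), a normal derivation with this property satisfies (KM).

(d)$\Rightarrow$(a). By Remark \ref{rem:inv} and Lemma \ref{lem:flat}(3), $(\mu d)^\sigma=\sigma^{-1}(\mu)\,d^\sigma$ has a compatible pre-logarithm. It is also compatible with $d^\sigma$.

The remaining assertions follow from Proposition \ref{propo:exact}, Theorem \ref{theo:normal}(3) and the strong linearity of the residue.
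\end{proof}

\begin{coro}\label{coro:nogap}
Suppose $\hth\notin\Gamma$, that is, every nonzero series has an asymptotic integral. Then $d^\sigma$ satisfies (KM) for some change of variables $\sigma$. If moreover $(\K,d)$ is an $H$-field, $d^\sigma$ has a compatible pre-logarithm.
\end{coro}
\begin{proof}
Here (KM) is the same as normality. Apply Theorem \ref{theo:normal}(2) and Lemma \ref{lem:flat}(3).
\end{proof}

\subsection{Embedding in EL-series fields.}

A series field with a pre-logarithm has an exponential closure, its field of exponential-logarithmic series, or EL-series \cite{Kuh}. When (GA) holds, a strongly linear compatible Hardy type derivation extends to a derivation of that closure with the same three properties \cite[Theorem 6.2]{KM11}. We can now apply this without assuming a logarithm at the outset.

\begin{theo}\label{theo:EL}
Let $d$ be a strongly linear Hardy type derivation making $\K$ an $H$-field. There are a generalized series field $\K_1$, a pre-logarithm on $\K_1$ satisfying (GA), a compatible strongly linear Hardy type derivation $d_1$, and a strongly linear embedding of ordered differential fields $(\K,d)\to(\K_1,d_1)$. One can take $\K_1=\K$ if $\hth\notin\Gamma$. Otherwise it suffices to add one decreasing sequence of fundamental monomials below $\Phi$. In particular, $(\K,d)$ embeds in the differential field $\K_1^{\mathrm{EL}}$.
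\end{theo}
\begin{proof}
If $\hth\notin\Gamma$, take $d_1=d^\sigma$ from Corollary \ref{coro:nogap}, and the embedding $\sigma^{-1}$.

Otherwise let $D=(d/\hth)^\sigma$ be normal, so that $D\alpha/\alpha\in\K^{\succeq1}$ for all $\alpha\in\Gamma$. Adjoin a chain $Z=\{z_0\succ z_1\succ\cdots\}$ below $\Phi$. Put $\Gamma_1=\Gamma\cdot\HH(Z)$, $\K_1=\R((\Gamma_1))$ and
\[h\Bigl(\alpha\prod_nz_n^{r_n}\Bigr)=\frac{D\alpha}{\alpha}+\sum_n\frac{r_n}{z_0\cdots z_n}\qquad(\alpha\in\Gamma).\]
A bad sequence for $h$ would contain only finitely many of the monomials $1/(z_0\cdots z_n)$. A tail of it would then be bad for $\alpha\mapsto D\alpha/\alpha$, with the $\Gamma$-components of the $\nu_j$ as witnesses. So $h$ is tame, and defines a derivation $D_1$ of $\K_1$ extending $D$.

By Lemma \ref{lem:hardy}, $D_1$ is of Hardy type, and it makes $\K_1$ an $H$-field. Its exceptional monomial is $\prod_nz_n^{-1}$, which is smaller than every monomial occurring in a value of $h$. So $D_1$ satisfies (KM), and Lemma \ref{lem:flat}(3) gives a compatible pre-logarithm. Finally, $d_1=\sigma^{-1}(\hth)D_1$ extends $d^\sigma$, and $\sigma^{-1}$ is the required embedding.
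\end{proof}

\section{Examples.}\label{sect:ex}

In the first three examples, $\Phi=\{\phi_0\succ\phi_1\succ\cdots\}$, $\Gamma=\HH(\Phi)$ and $\theta_n=\prod_{k>n}\phi_k$. We define series derivations by prescribing a summable family $(\phi_n^\dagger)$. The supports of all $\alpha^\dagger$ then lie in one anti-well-ordered set, so tameness is automatic. Each derivation is of Hardy type by Lemma \ref{lem:hardy}, with $\hth=1$. The model is the derivation $\partial$ with $\phi_n^\dagger=\theta_n$, which is compatible with $l(\phi_n)=\phi_{n+1}$.

\begin{ex}\label{ex:KM}
The derivation $(1+\theta_0^{-1})\partial$ is compatible with $l$. It has $\phi_0^\dagger=\theta_0+1$ and $\phi_1^\dagger=\theta_1+\phi_1^{-1}$, so it violates both conditions of \cite[Theorem 4.10]{KM11}. On the other hand, $\phi_n^\dagger=(-1)^n\theta_n$ satisfies both conditions. Here $\int\phi_n^\dagger=-\phi_{n+1}<0$, so (P) fails and no pre-logarithm is compatible.
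\end{ex}

\begin{ex}
Let $c\in\R$. Put $\phi_n^\dagger=\theta_n$ for $n\geq1$, and
\[\phi_0^\dagger=\theta_0+c-\theta_1/\phi_1=(\phi_1+\phi_1^{-1})'+c.\]
Then $\res(\phi_0^\dagger)=c$. For $c=0$ there is no compatible pre-logarithm in the given variables, since $\phi_1+\phi_1^{-1}$ is not purely infinite. The change of variables $\phi_0\mapsto\phi_0\exp(-1/\phi_1)$ turns this derivation into $\partial$. For $c\neq0$ no change of variables helps, so the extension in Theorem \ref{theo:EL} is needed.
\end{ex}

\begin{ex}
Axiom (T4) of \cite[Definition 2.2.1]{Sch} implies the following: if $\alpha_{n+1}\in\Supp l(\alpha_n)$ for all $n$, then $\alpha_{n+1}$ is the least monomial of $l(\alpha_n)$ for all large $n$. We show that this cannot be required in Theorem \ref{theo:main}.

Define $d$ by $\phi_n^\dagger=\phi_{n+1}$; it satisfies (P) and (KM). For $\alpha_n=\phi_n/\phi_{n+1}$, the series
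\[\alpha_n^\dagger=\phi_{n+1}-\phi_{n+2}\qquad\mbox{and}\qquad\alpha_{n+1}'=\phi_{n+1}-\phi_{n+1}\phi_{n+3}/\phi_{n+2}\]
are distinct but have the same leading term. Let $\tilde l$ be a pre-logarithm compatible with some $d^\sigma$. Then $\tilde l(\alpha_n)\sim\alpha_{n+1}$. So (T4) would give $\tilde l(\alpha_n)=\alpha_{n+1}$, hence $d^\sigma\alpha_{n+1}=d^\sigma\alpha_n/\alpha_n$, for large $n$.

Lemma \ref{lem:wo}(2), applied to $\alpha\mapsto(\log\sigma)(\alpha)/\alpha$, shows that $\sigma$ is trivial on some $\Delta=\HH_{<\phi_N}$. Since $d$ preserves $\R((\Delta))$ and $\fp=\{a:a\prec\Delta\}$, we have $d^\sigma\equiv d$ modulo $\fp$ on $\R((\Delta))$. It follows that $\alpha_{n+1}'=\alpha_n^\dagger$ for large $n$, a contradiction.
\end{ex}

\begin{ex}
One might hope to apply our results to every Hardy field without enlarging its value group. This is the differential Kaplansky embedding conjecture of Kuhlmann and Matusinski \cite[Section 1]{Mat}, if the embedding there is required to preserve the value group. In that form the conjecture is false. (With no restriction on the value group, Hardy fields embed in the differential field of surreal numbers \cite{ADH19}.)

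Consider the germs at $+\infty$ of $x$, $t=1/\log x$ and $y=\mathrm{li}(x)+\log\log x$, so that $t'=-t^2/x$ and $y'=t+t/x$. The germ $y/x$ has the asymptotic expansion $S(t)=\sum_{k\geq0}k!\,t^{k+1}$. This series diverges, so it is transcendental over $\R(t)$. Hence every nonzero polynomial in $x$, $t$, $y/x$ is equivalent to some $cx^it^j$. So $\R(x,t,y)$ is a Hardy field with value group $x^{\mathbb Z}t^{\mathbb Z}$, of rank two.

Suppose it embeds, as a valued differential field, in $(\K,d)$, where $\Phi$ has two elements and $d$ is strongly linear of Hardy type. Then $S(t)$ is defined in $\K$, and strong linearity gives $(xS(t))'=t$. Hence
\[(y-xS(t))'=t/x=-t^\dagger.\]
But $\LF(\LM(t))=\min\Phi$, so $t^\dagger\asymp\theta^{(\min\Phi)}=\hth$. This contradicts Lemma \ref{lem:theta}.
\end{ex}

\end{document}
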